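\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\dist}{{\cal D}}
\newcommand{\Act}{{\sf A}}
\newcommand{\fsum}{\mathit{sum}}
\newcommand{\fmax}{\mathit{max}}
\newcommand{\val}{{\sf val}}
\newcommand{\cl}{{\sf cl}}
\newcommand{\push}{{\sf push}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tuple}[1]{\langle #1\rangle}
\let\epsilon\varepsilon

\title{Synchronization in Markov Decision Processes\\ at Every Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\sloppy
\maketitle
\pagestyle{plain}

\begin{abstract}
Under a strategy, a Markov decision process (MDP) generates a sequence of probability distributions over its states. The sequence is weakly (resp., strongly) $p$-synchronizing if infinitely many (resp., all but finitely many) distributions put mass at least $p$ in a target set, or in a single target state. For $p=1$, Doyen, Massart and Shirmohammadi showed that almost-sure and limit-sure winning coincide, and that they are PSPACE-complete for weak and PTIME-complete for strong synchronization.

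We treat all other thresholds.
(a)~The two modes coincide for every $p$. In fact, for every continuous function of the distribution, some strategy maximizes its limit superior and some strategy maximizes its limit inferior.
(b)~For each rational $0<p<1$, these modes are EXPTIME-complete for strong synchronization in a set. They are $\Pi^0_1$-complete for strong synchronization in a single state, and for weak synchronization already with seven states, although the optimal values can be approximated.
(c)~For the same thresholds, sure winning is undecidable, and so are all winning modes when the threshold has to be met once, or at every step.
\end{abstract}

\section{Introduction}

A Markov decision process (MDP) can describe a large population of identical agents that run the same control strategy. The behavior of the population is then a sequence $d_0d_1\dots$ of distributions, where $d_n(q)$ is the fraction of the agents in state $q$ after $n$ steps~\cite{KVAK10,AGV18}. Synchronizing objectives ask the agents to gather. Given a target set $T$ and a threshold $p$, a distribution is $p$-synchronized if $T$ holds mass at least $p$ (function $\fsum_T$), or if a single state of $T$ does (function $\fmax_T$). A sequence is \emph{always}, \emph{eventually}, \emph{weakly}, or \emph{strongly} $p$-synchronizing if this happens at all, some, infinitely many, or all but finitely many positions.

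There are three ways of winning. In the \emph{sure} mode, a strategy meets the threshold $p$. In the \emph{almost-sure} mode, one strategy meets every threshold $p-\epsilon$. In the \emph{limit-sure} mode, the strategy may depend on $\epsilon$.

Doyen, Massart and Shirmohammadi solved the case $p=1$~\cite{DMS14,DMS19}. The main result of~\cite{DMS14} is that weak and strong synchronization are \emph{robust}, in the sense that the almost-sure and limit-sure modes coincide, and that they are PSPACE-complete and PTIME-complete respectively. At $p=1$ the answer depends only on which transitions have positive probability. For $p<1$ the numerical values matter, and methods based on supports no longer apply.

In this paper we extend robustness to all thresholds, and we determine which of the problems remain decidable. Robustness follows from a stronger fact: the sets of limit points of the sequences generated by an MDP form a compact family (Theorem~\ref{thm:robust}). The complexity results are in Table~\ref{tab:results}. For every rational $0<p<1$, exactly one problem is decidable, namely almost-sure (equivalently, limit-sure) strong synchronization with function $\fsum_T$, and it is EXPTIME-complete. We also show that the optimal values of weak and strong synchronization can be computed to any precision. We do not determine the complexity of this approximation.

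\begin{table}[t]
\centering
\scalebox{0.85}{
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & Always & Eventually & Weakly & Strongly, $\fmax_T$ & Strongly, $\fsum_T$\\
\hline
$p=1$, all modes~\cite{DMS19} & PTIME-C & PSPACE-C & PSPACE-C & PTIME-C & PTIME-C\\
\hline
$0<p<1$, sure & {\bf undec.} & {\bf undec.} & {\bf undec.} & {\bf undec.} & {\bf undec.}\\
\hline
$0<p<1$, almost/limit & {\bf undec.} & {\bf undec.} & {\bf $\Pi^0_1$-C} & {\bf $\Pi^0_1$-C} & {\bf EXPTIME-C}\\
\hline
\end{tabular}}
\smallskip
\caption{The membership problem at a fixed rational threshold $p$. The last two rows are proved in this paper. The first three columns hold for both functions.\label{tab:results}}
\end{table}

The difficulty in the lower bounds is that strategies observe the state. The generated sequences form a convex set, so the controller cannot simply be made to spell out a word, as in a probabilistic automaton. We construct MDPs in which observation is useless: at each step the same action is optimal in all states, and the optimal actions spell out the run of a machine. A quadratic potential ensures that the optimal value is exactly $p$ when the machine does not accept.

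\paragraph{Related Works.}
Later work on synchronization is also qualitative. It covers stochastic games~\cite{Doy22}, and positive and bounded winning modes together with isolation bounds for the value~$1$~\cite{DB22}. For thresholds below~$1$, reachability and safety of a half-space of distributions are as hard as the Skolem and Positivity problems, already in Markov chains~\cite{AAOW15}. To our knowledge, their decidability in MDPs was open~\cite{AGV18,ACMZ23}. They correspond to the first two columns of Table~\ref{tab:results}. When the initial distribution is not fixed, safety reduces to a linear program by a fixed-point argument~\cite{AGV18}. Lemma~\ref{lem:lp} is a periodic relative of that result.

Undecidability is classical for blind strategies, that is, for probabilistic automata~\cite{Paz71,BC03}. From that setting we borrow the squaring of a linear expression and Turakainen's way of making matrices stochastic~\cite{Tur69}. The closest lower bound for fully observing strategies is by Balaji et al.~\cite{BKNPS19}, who show that finding an optimal action for a horizon given in binary is EXPTIME-complete. They also simulate a machine by value iteration, using an offset to remove subtraction. Their problem compares two values that share the offset, whereas a comparison with a threshold requires the offset to be known exactly. Points on a parabola are used against convex mixtures by Monniaux~\cite{Mon26}, for a different problem.

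Our robustness proof combines flow equations from multi-objective analysis~\cite{EKVY08,BBCFK14} with a Doeblin-type coupling and a shadowing argument. Compactness of the family of limit sets is known for continuous maps of the interval~\cite{BBHS96}.

\section{Markov Decision Processes and Synchronization}

We use the model of~\cite{DMS14}. We write $\dist(S)$ for the set of probability distributions over a finite set $S$, $\norm{\cdot}$ for the $\ell_1$-norm, and $\one$ for the all-one vector. The number $\chi[\phi]$ is $1$ if $\phi$ holds and $0$ otherwise. For a vector $d$, let $d(T)=\sum_{q\in T}d(q)$.

An \emph{MDP} $\M=\tuple{Q,\Act,\delta}$ has finite sets $Q$ of states and $\Act$ of actions, and a transition function $\delta:Q\times\Act\to\dist(Q)$. An initial distribution $d_0$ is given with it.

\paragraph{Strategies.}
A \emph{strategy} $\alpha$ maps each finite path to a distribution over actions. It is \emph{pure} if all these distributions are Dirac. Its \emph{outcome} is the sequence $(\M^\alpha_n)_{n\ge0}$, where $\M^\alpha_n$ is the distribution of the state after $n$ steps.

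For nonnegative vectors $d,d'\in\real^Q$, we write $d\step d'$, and call this a \emph{step}, if there is a \emph{flow} $\xi:Q\times\Act\to\real_{\ge0}$ with
\[
d(q)=\sum_a\xi(q,a)\ \text{ for all } q,\qquad d'=\sum_{q,a}\xi(q,a)\,\delta(q,a).
\]
The outcomes are exactly the sequences $d_0\step d_1\step\cdots$. Indeed, a strategy gives flows $\xi_n$ as the laws of the state-action pair at time $n$. Conversely, given the flows, play $a$ in $q$ at time $n$ with probability $\xi_n(q,a)/d_n(q)$. Note that the sum of two steps is a step.

\paragraph{Winning modes.}
Let $\fsum_T(d)=d(T)$ and $\fmax_T(d)=\max_{q\in T}d(q)$, and let $f$ be one of these functions. An outcome is always, eventually, weakly, or strongly \emph{$p$-synchronizing} if $f(\M^\alpha_n)\ge p$ for all, some, infinitely many, or all but finitely many $n$. For each of these objectives, at threshold $p$, the MDP is
\begin{itemize}
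\item \emph{sure winning} if some outcome is $p$-synchronizing;
\item \emph{almost-sure winning} if some outcome is $(p-\epsilon)$-synchronizing for all $\epsilon>0$;
\item \emph{limit-sure winning} if for all $\epsilon>0$ some outcome is $(p-\epsilon)$-synchronizing.
\end{itemize}
For always synchronization the three modes coincide, because the set of outcomes is compact in the product topology. For weak and strong synchronization, define the \emph{values}
\[
\val^{\rm w}(f)=\sup_\alpha\limsup_{n\to\infty}f(\M^\alpha_n),\qquad
\val^{\rm s}(f)=\sup_\alpha\liminf_{n\to\infty}f(\M^\alpha_n).
\]
Limit-sure winning means that the value is at least $p$. Robustness at all thresholds therefore says that the suprema are attained.

\paragraph{Decision problems.}
The \emph{membership problem} asks whether $\M$ is winning, given $\M$, $d_0$ and $T$. Probabilities are rational and written in binary. Our lower bounds hold for each fixed rational $0<p<1$. Our upper bounds also hold if $p$ is part of the input.

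\section{Robustness}

We show that an MDP can follow any sequence of distributions that approximately obeys its long-run dynamics, provided that the mass is divided among the recurrent parts in a feasible way.

\subsection{End components and profiles}

For $C\subseteq Q$, consider the pairs $(q,a)$ with $q\in C$ and $\delta(q,a)(C)=1$. The nonempty set $C$ is an \emph{end component} if each of its states occurs in such a pair and the transitions of these pairs make $C$ strongly connected. The maximal end components are disjoint and computable in polynomial time. We call their pairs \emph{internal}, and we write $E$ for their union. Under every strategy, almost surely only internal pairs are used from some point on~\cite{deA97}.

The graph of internal transitions of a maximal end component has a period $r$, and splits into $r$ cyclic \emph{classes} that are visited in turn. For a vector $d$, let $\cl(d)=(d(K))_K$, where $K$ ranges over the classes of all maximal end components.

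Let $L$ be $|Q|^2$ times the product of the periods. The periods sum to at most $|Q|$, so $L\le|Q|^22^{|Q|}$. By Wielandt's bound, the $j$-th power of a primitive matrix of order $k$ is positive for all $j\ge k^2$. Hence there is a computable $0<\gamma<1$ such that playing the internal actions uniformly at random for $L$ steps leads from any state of a class to any state of that class with probability at least $\gamma$.

A step is \emph{internal} if it has a flow supported on internal pairs. A \emph{block} is a sequence $g=(g_0,\dots,g_L)$ of vectors joined by internal steps. It satisfies $\cl(g_L)=\cl(g_0)$. The blocks that consist of distributions form a polytope. The $n$-th \emph{piece} of an outcome is $(\M^\alpha_{nL},\dots,\M^\alpha_{nL+L})$.

Let $Z$ be the set of all $z\in\dist(Q)$ for which some $y:Q\times\Act\times\mathbb{Z}_L\to\real_{\ge0}$ satisfies, for all $q$ and $i$,
\begin{equation}\label{eq:flow}
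\sum_ay(q,a,i)+\chi[i=0]\,z(q)=\chi[i=0]\,d_0(q)+\sum_{q',a}y(q',a,i-1)\,\delta(q',a)(q).
\end{equation}
The set of \emph{profiles} is $W=\{\cl(z)\mid z\in Z,\ z(E)=1\}$. Both $Z$ and $W$ are bounded projections of polyhedra, hence polytopes.

\begin{lemma}\label{lem:tail}
For every strategy $\alpha$, the distance from the $n$-th piece to the polytope of blocks tends to $0$, and $\cl(\M^\alpha_{nL})$ converges to a profile $w^\alpha\in W$.
\end{lemma}

\begin{proof}
The probability of using a pair that is not internal at time $n$ tends to $0$. Thus every limit point of the pieces is a block, and the first claim follows by compactness. Almost surely, the class of the state at time $nL$ is eventually defined and constant, so $\cl(\M^\alpha_{nL})$ converges.

Adding up the flows of the first $nL$ steps according to their time modulo $L$ gives a solution of~\eqref{eq:flow} with $z=\M^\alpha_{nL}$. As $Z$ is closed, a limit point $z$ of $(\M^\alpha_{nL})_n$ is in $Z$. It satisfies $z(E)=1$ and $\cl(z)=w^\alpha$. \qed
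\end{proof}

\subsection{Tracking a sequence of blocks}

The next lemma uses the fact that different parts of the mass can be controlled independently.

\begin{lemma}\label{lem:block}
Let $g$ be a block and $r_0$ a nonnegative vector supported in $E$. There is a block $r$ starting in $r_0$ such that $\norm{r_j-g_j}\le\norm{r_0-g_0}$ for all $j$, and
\[
\norm{r_L-g_L}\le(1-\gamma)\norm{r_0-g_0}+\gamma\norm{\cl(r_0)-\cl(g_0)}.
\]
\end{lemma}

\begin{proof}
Let $c_0=\min(r_0,g_0)$ componentwise, $r'_0=r_0-c_0$, and $g'_0=g_0-c_0$. Let $c_0$ and $g'_0$ evolve with the action probabilities used in $g$, so that $g_j=c_j+g'_j$. Let $r'_0$ evolve with uniformly random internal actions, and put $r_j=c_j+r'_j$. Then
\[
\norm{r_j-g_j}=\norm{r'_j-g'_j}\le\norm{r'_0}+\norm{g'_0}=\norm{r_0-g_0}.
\]
Fix a class $K$, and let $a=r'_0(K)=r'_L(K)$ and $b=g'_0(K)=g'_L(K)$. Since $r'_L(q)\ge\gamma a$ for all $q\in K$, we have
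\[
\sum_{q\in K}\min(r'_L(q),g'_L(q))\ge\min(\gamma a,b)\ge\gamma\min(a,b).
\]
So $K$ contributes at most $a+b-2\gamma\min(a,b)=(1-\gamma)(a+b)+\gamma|a-b|$ to $\norm{r_L-g_L}$. Summing over $K$ gives the claim. \qed
\end{proof}

\begin{lemma}\label{lem:track}
Let $w\in W$, and let $g^0,g^1,\dots$ be blocks of distributions. There are a strategy $\alpha$ and numbers $D_n\in[0,2]$ such that, as $n\to\infty$,
\begin{align*}
\norm{\M^\alpha_{nL+j}-g^n_j}&\le D_n+o(1)\qquad\text{for }0\le j<L,\\
D_{n+1}&\le(1-\gamma)D_n+\norm{\cl(g^n_0)-w}+\norm{g^n_L-g^{n+1}_0}+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Take a solution $(y,z)$ of~\eqref{eq:flow} with $z(E)=1$ and $\cl(z)=w$, and let $Y(q,i)$ be the common value of the two sides. Start from $d_0$. In state $q$ at a time congruent to $i$ modulo $L$, play $a$ with probability $y(q,a,i)/Y(q,i)$, and \emph{release} the mass with the remaining probability $\chi[i=0]z(q)/Y(q,i)$.

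By induction on the horizon and~\eqref{eq:flow}, the expected number of visits to $(q,i)$ up to the release is at most $Y(q,i)$. In particular, pairs with $Y(q,i)=0$ are never visited, and all mass is eventually released. The total mass released in $q$ is at most $z(q)$, hence equal to $z(q)$. So if $s_n$ is the vector released at time $nL$, and $u_k$ is the unreleased vector left at time $k$, then $\sum_ns_n=z$ and $\norm{u_k}\to0$.

The released mass tracks the blocks. Let $r^0_0=s_0$. Let $r^n$ be the block given by Lemma~\ref{lem:block} for $g^n$ and $r^n_0$, and let $r^{n+1}_0=r^n_L+s_{n+1}$. The vectors $d_{nL+j}=u_{nL+j}+r^n_j$, for $0\le j<L$, start with $d_0$ and are joined by steps, so they form an outcome. Moreover $\cl(r^n_0)=\cl(s_0+\dots+s_n)$ tends to $w$. Both bounds now follow from Lemma~\ref{lem:block}, with $D_n=\norm{r^n_0-g^n_0}$. \qed
\end{proof}

\subsection{Optimal strategies and values}

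Let $\omega(\alpha)$ be the set of limit points of the outcome of $\alpha$.

\begin{theorem}\label{thm:robust}
For every MDP and initial distribution:
\begin{enumerate}
\item (Limit sets). The family of the sets $\omega(\alpha)$ is compact in the Hausdorff metric.
\item (Robustness). For every continuous $f:\dist(Q)\to\real$, the suprema $\val^{\rm w}(f)$ and $\val^{\rm s}(f)$ are attained. Hence almost-sure and limit-sure winning coincide for weak and for strong synchronization at every threshold.
\end{enumerate}
\end{theorem}

\begin{proof}
The nonempty compact subsets of $\dist(Q)$ form a compact space, so we show that the family is closed. Suppose that $\omega(\alpha_i)\to X$. Let $x_i$ be a limit point of $(\M^{\alpha_i}_{nL})_n$. Then $\cl(x_i)=w^{\alpha_i}\in W$. Passing to a subsequence, assume $x_i\to x$, and let $w=\cl(x)\in W$. By Lemma~\ref{lem:tail}, for each $i$ we can choose $m_i<m'_i$ such that:
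\begin{itemize}
\item $\M^{\alpha_i}_{m_iL}$ and $\M^{\alpha_i}_{m'_iL}$ are within $1/i$ of $x_i$;
\item $\{\M^{\alpha_i}_n\mid m_iL\le n<m'_iL\}$ is within Hausdorff distance $1/i$ of $\omega(\alpha_i)$;
\item for $m_i\le n<m'_i$, the $n$-th piece is within $1/i$ of a block of distributions, and $\cl(\M^{\alpha_i}_{nL})$ is within $1/i$ of $\cl(x_i)$.
\end{itemize}
List these blocks for $i=1,2,\dots$ as $g^0,g^1,\dots$. Then $\cl(g^n_0)\to w$ and $\norm{g^n_L-g^{n+1}_0}\to0$, and the limit points of the distributions $g^n_j$ form the set $X$. Lemma~\ref{lem:track} gives a strategy $\alpha$ with $D_n\to0$, hence with $\omega(\alpha)=X$.

For the second item, the limit superior and the limit inferior of $f(\M^\alpha_n)$ are the maximum and the minimum of $f$ on $\omega(\alpha)$. Both depend continuously on $\omega(\alpha)$. \qed
\end{proof}

\begin{lemma}\label{lem:approx}
For $f\in\{\fsum_T,\fmax_T\}$, the values $\val^{\rm w}(f)$ and $\val^{\rm s}(f)$ can be computed to any given precision. In particular, the corresponding limit-sure membership problems are in $\Pi^0_1$.
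\end{lemma}

\begin{proof}
A \emph{$k$-chain} is a sequence $g_0,\dots,g_{kL}$ of distributions joined by internal steps, with $\cl(g_0)\in W$. Define
\[
a_k=\max_{(k+1)\text{-chains}}\ \max_{kL\le j<(k+1)L}f(g_j),\qquad
b_k=\max_{k\text{-chains}}\ \min_jf(g_j).
\]
Each of these numbers is obtained by solving finitely many linear programs. By Lemma~\ref{lem:tail}, every limit point of $k$ consecutive pieces of an outcome is a $k$-chain. Hence $\val^{\rm w}(f)\le a_k$ and $\val^{\rm s}(f)\le b_k$.

For the converse bounds, note that $f$ is $1$-Lipschitz. Take an optimal chain for $a_k$, and apply Lemma~\ref{lem:track} to its blocks, repeated forever, with $w=\cl(g_0)$. At the last block of each repetition, $D_n\le2(1-\gamma)^k+o(1)$. So $\val^{\rm w}(f)\ge a_k-2(1-\gamma)^k$.

Given $\epsilon>0$, partition $\dist(Q)$ into $k$ sets of diameter at most $\gamma\epsilon$. In an optimal chain for $b_k$, two of $g_0,g_L,\dots,g_{kL}$ lie in the same set. Repeat the blocks between them forever. Lemma~\ref{lem:track} gives $\limsup_nD_n\le\epsilon$, so $\val^{\rm s}(f)\ge b_k-\epsilon$. \qed
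\end{proof}

\section{Weak Synchronization}

From now on, fix a rational $0<p<1$. We show that value iteration in a seven-state MDP can simulate a machine, in such a way that acceptance is read off by comparison with $p$.

\subsection{Simulating a queue machine}

A \emph{queue machine} of size $m\ge2$ has control states and letters in $\{0,\dots,m-1\}$. For each pair $a=(h,c)$ of a control state and a letter, it has a next control state $k_a$ and a word $u_a$ of length $1$ or $2$. In control state $h$ with first letter $c$, it deletes that letter, appends $u_a$ to the queue, and moves to $k_a$. It starts in control state $0$ with the one-letter queue $0$, and runs forever. It \emph{accepts} if it ever enters control state $m-1$.

Queue machines simulate Turing machines with polynomial overhead in size and time. The input is stored in the control states, the queue holds the visited part of the tape, and one rotation of the queue performs one step.

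Given an MDP with a target state $t$, let $P_a$ be the transition matrix of action $a$. Let $V_n(q)$ be the maximal probability to be in $t$ exactly $n$ steps after $q$. Then $V_0$ is the indicator vector of $t$, and $V_{n+1}=\max_aP_aV_n$ componentwise.

\begin{lemma}\label{lem:core}
From a queue machine and a sign $\theta\in\{-1,1\}$, one can construct in polynomial time an MDP with states $t,q_1,\dots,q_6$ and positive transition probabilities such that:
\begin{itemize}
\item[(i)] $V_n$ converges to a constant vector $v\one$, where $v=p$ if the machine does not accept, and $\theta(v-p)>0$ if it does;
\item[(ii)] if the machine does not accept, or if $\theta=-1$, then $V_n(q_1)<p$ for all $n$;
\item[(iii)] if $\theta=1$ and the machine accepts at step $j$, then $V_n(q_1)>p$ for all $n\ge j+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b=Cm^2$ and $B=b^2$, where $C$ is a large integer that depends only on $p$. The constants in $O(\cdot)$ depend on $p$ but not on $C$ or on the machine.

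\paragraph{Encoding.}
Encode the configuration with control state $k$ and queue $c_0\cdots c_l$ by $(k,z,s)$, where
\[
z=\sum_{i=0}^lc_iB^{-i}\in[0,m],\qquad s=B^{-l}\in(0,1].
\]
The actions of the MDP are the pairs $a=(h,c)$. The \emph{right} action in this configuration is $(k,c_0)$. Let $\bar u_a=e_0$ if $u_a=e_0$, and $\bar u_a=e_0+e_1/B$ if $u_a=e_0e_1$. For any action $a=(h,c)$, put
\[
k'=k_a,\qquad z'=B(z-c)+\bar u_as,\qquad s'=B^{1-|u_a|}s.
\]
For the right action, $(k',z',s')$ encodes the next configuration. Define
\[
y(k,z,s)=(1,\ k,\ z,\ s-1,\ zs,\ s^2-1),\qquad\psi(k,z)=k^2+z^2.
\]
The coordinates of $y(k',z',s')$ are linear combinations of $1,k,z,s,zs,s^2$. Hence there is a $6\times6$ matrix $A_a$, with entries $O(mB)$, such that $A_a\,y(k,z,s)=y(k',z',s')$. The \emph{score} of $a$ is
\[
S_a=-\psi(k',z')-B^2(k-h)^2+\theta\,\chi[h=m-1].
\]
In $S_a+B^2\psi(k,z)$ the monomials $k^2$ and $z^2$ cancel. So there is a linear form $F_a$, with coefficients $O(m^2B^2)$, such that
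\begin{equation}\label{eq:score}
F_a(y(k,z,s))=S_a+B^2\psi(k,z).
\end{equation}

In a configuration, the right action has score at least $-2m^2-1$, and we claim that every other action has score at most $1-B^2/4$. This is clear if $h\ne k$. If $c\ne c_0$, then $z'=B(c_0-c)+B(z-c_0)+\bar u_as$. The last two terms lie in $[0,m]$, so $|z'|\ge B-2m\ge B/2$.

\paragraph{The MDP.}
Let $\pi(t)=p$ and $\pi(q_i)=(1-p)/6$. Define a linear bijection $H$ from $\real^6$ onto $\{x\in\real^Q\mid\pi\cdot x=0\}$ by
\[
(Hy)(q_1)=-py_1,\qquad(Hy)(q_i)=-py_1+y_i\quad(2\le i\le6),
\]
the coordinate at $t$ being determined by $\pi\cdot Hy=0$. Note that $H$ depends only on $p$. Every $x\in\real^Q$ is uniquely of the form $\rho\one+Hy$, with $\rho=\pi\cdot x$ and $\norm{y}=O(\norm{x})$. Define the matrix $P_a$ by
\[
P_a(\rho\one+Hy)=\rho\one+B^{-2}\Bigl(HA_ay+\frac{F_a(y)}{b}\one\Bigr).
\]
Then $P_a\one=\one$. Applying $P_a$ to unit vectors gives $P_a(q,q')=\pi(q')+O(m^2/b)=\pi(q')+O(1/C)$. So for large $C$, the matrix $P_a$ is positive and stochastic. Its entries are rationals of polynomial size.

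\paragraph{Value iteration.}
Let $k_n$, $y_n$ and $\psi_n$ be the values of $k$, $y$ and $\psi$ after $n$ steps of the machine, and let $\Gamma_n=b^{-1}\sum_{j<n}\chi[k_j=m-1]\,B^{-2j-2}$. We claim that
\begin{equation}\label{eq:vi}
V_n=(p+\theta\Gamma_n)\one+B^{-2n}\Bigl(Hy_n-\frac{\psi_n}{b}\one\Bigr).
\end{equation}
For $n=0$ we have $y_0=(1,0,0,0,0,0)$ and $\psi_0=0$, and indeed $Hy_0=V_0-p\one$. If~\eqref{eq:vi} holds for $n$, then by~\eqref{eq:score}
\[
P_aV_n=(p+\theta\Gamma_n)\one+B^{-2n-2}\Bigl(HA_ay_n+\frac{S_a}{b}\one\Bigr).
\]
For every action, the entries of $HA_ay_n$ are $O(m^2B)$. The term $S_a/b$ is larger for the right action than for any other by at least $B^2/(5b)=Cm^2B/5$. So for large $C$, the right action gives the maximum in every coordinate. For that action, $A_ay_n=y_{n+1}$ and $S_a=-\psi_{n+1}+\theta\chi[k_n=m-1]$. This proves~\eqref{eq:vi} for $n+1$.

Since $y_n$ and $\psi_n$ are bounded, (i) follows with $v=p+\theta\lim_n\Gamma_n$. Next,
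\[
V_n(q_1)=p+\theta\Gamma_n-B^{-2n}(p+\psi_n/b),
\]
which gives (ii). In case (iii), we have $\Gamma_n\ge b^3B^{-2n}$, and $b^3>1+2m^2/b\ge p+\psi_n/b$. \qed
\end{proof}

\subsection{The three winning modes}

We start the MDP of Lemma~\ref{lem:core} in $q_1$, with $T=\{t\}$, so that $\fsum_T=\fmax_T$.

\begin{lemma}\label{lem:gaps}
If $n_1<n_2<\cdots$ and $n_{i+1}-n_i\to\infty$, then some strategy $\alpha$ satisfies $\M^\alpha_{n_i}(t)\to v$. Moreover $\val^{\rm w}(\fsum_T)=v$.
\end{lemma}

\begin{proof}
Every strategy satisfies $\M^\alpha_n(t)\le V_n(q_1)$, which tends to $v$. Between times $n_i$ and $n_{i+1}$, play optimally for the horizon $n_{i+1}-n_i$. Then $\M^\alpha_{n_{i+1}}(t)\ge\min_qV_{n_{i+1}-n_i}(q)$, which also tends to $v$. \qed
\end{proof}

\begin{theorem}\label{thm:weak}
For every rational $0<p<1$ and both functions:
\begin{enumerate}
\item (Complexity). Almost-sure and limit-sure weak synchronization are $\Pi^0_1$-complete. Sure weak synchronization and all three modes of eventually synchronization are undecidable. The lower bounds hold for MDPs with seven states and one target state.
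\item (Strategies). Pure strategies suffice for almost-sure weak synchronization.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:robust} and Lemma~\ref{lem:approx}.

Take $\theta=-1$. If the machine does not accept, then $v=p$, and by Lemma~\ref{lem:gaps} the MDP is almost-sure weakly synchronizing. If it accepts, then $\sup_nV_n(q_1)<p$ by Lemma~\ref{lem:core}(i) and (ii), so the MDP is not even limit-sure eventually synchronizing. This proves $\Pi^0_1$-hardness of the almost-sure and limit-sure modes of both objectives.

Take $\theta=1$. If the machine accepts, then $v>p$ and the MDP is sure weakly synchronizing. Otherwise, by Lemma~\ref{lem:core}(ii), it is not even sure eventually synchronizing.

For the second item, let $\alpha$ attain $\val^{\rm w}(f)$. Drawing in advance an action for every finite path writes $\alpha$ as a mixture of pure strategies $\beta$. As $f$ is convex and bounded, the inequalities of Jensen and Fatou give
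\[
\val^{\rm w}(f)\le\mathbb{E}_\beta\bigl[\limsup_nf(\M^\beta_n)\bigr].
\]
So some $\beta$ attains the value. \qed
\end{proof}

Lemma~\ref{lem:core} has two consequences outside synchronization.

\begin{remark}\label{rem:loop}
Take $\theta=1$, and consider the linear constraints
\begin{equation}\label{eq:loop}
X_n\ge P_aX_{n-1}\ \text{ for all }a,\qquad X_n(q_1)\le p,\qquad X_0=V_0.
\end{equation}
Every solution satisfies $X_n\ge V_n$. If the machine does not accept, then $X_n=V_n$ is a solution. So there is an infinite solution if and only if the machine does not accept. Thus termination of linear constraint loops \emph{from a given initial state} is undecidable with seven real variables. In contrast, termination from all initial states was recently shown to be decidable~\cite{KOW26}.
\end{remark}

\begin{remark}
Varonka and Watanabe~\cite{VW25} ask whether the iterates of the Bellman operator of an MDP without end components reach a given vector from a given vector. They prove decidability in dimension two. The problem is undecidable in dimension seven.

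To see this, let the machine overwrite its queue with zeros before it accepts. For the actions $a=(m-1,c)$, use $A_a=0$ and $S_a=-B^2(z-c)^2-B^2(k-m+1)^2$. Such an action has score $0$ when it is right, and at most $-B^2$ otherwise. By the same proof, $V_n(q_1)<p$ up to acceptance, and $V_n=p\one$ afterwards. The map $\Phi(x)=\frac12\max_aP_ax+\frac p2\one$ is a Bellman operator of the required kind, and $\Phi^n(V_0)=p\one+2^{-n}(V_n-p\one)$. So $p\one$ is reached if and only if the machine accepts.
\end{remark}

\section{Strong Synchronization}

Strong synchronization imposes a constraint at every late step. We first show that such constraints can express linear conditions on vectors chosen by the controller.

A \emph{constraint system} over a finite set $I$ consists of $R$ clauses. Clause $r$ is a disjunction of $J$ rational inequalities $\ell_{r,j}\cdot x+\ell'_{r,j}\cdot x'\ge0$, where $x,x'\in\dist(I)$. After scaling, all coefficients lie in $[-\frac12,\frac12]$. Let
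\[
\Delta_r(x,x')=\max_{1\le j\le J}\ (\ell_{r,j}\cdot x+\ell'_{r,j}\cdot x').
\]
A \emph{run} is an infinite sequence $x_0x_1\dots$ with $\Delta_r(x_{n-1},x_n)\ge0$ for all $r$ and $n\ge1$.

We may also use affine inequalities over $k$ variables in $[0,1]$. For this, take $I=\{0,\dots,k\}$, represent variable $i\ge1$ by $k\,x(i)$, represent the constant $1$ by $\sum_ix(i)$, and add the clauses $k\,x(i)\le1$ for $i\ge1$.

\begin{lemma}\label{lem:gadget}
From a constraint system and a rational $x_0\in\dist(I)$, one can construct in polynomial time an MDP, a target set $T$ with $\fmax_T(d_0)\ge p$, and a rational $0<\kappa<1$ with the following properties. For every strategy $\alpha$ there are $x_1,x_2,\ldots\in\dist(I)$ such that
\begin{equation}\label{eq:gadget}
\fmax_T(\M^\alpha_{(n-1)R+r})\le p+\kappa\,\Delta_r(x_{n-1},x_n)\qquad(n\ge1,\ 1\le r\le R).
\end{equation}
For every sequence $x_1,x_2,\dots$, some strategy achieves equality in~\eqref{eq:gadget}. If $J=1$, then $\fmax_T$ and $\fsum_T$ agree on all outcomes.
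\end{lemma}

\begin{proof}
Let $\epsilon=\min(p,1-p)/(3R)$, $u=1/(1+R\epsilon)$, and $\kappa=\epsilon u$. For $1\le r\le R$, let
\[
b_r=1-(3R-2r+2)\kappa,\qquad\beta_r=(p-\kappa)/b_r.
\]
Then $u\ge p$, $b_r\ge p$, and $0\le\beta_r\le1$.

The actions are the pairs $(i,j)$ of a \emph{label} $i\in I$ and a \emph{disjunct} $1\le j\le J$. The \emph{free} states are $\tuple{r,j}$, with $r\in\mathbb{Z}_R$ and $0\le j\le J$. The state $\tuple{r,j}$ is occupied only at times congruent to $r$, and it is in $T$ if $j\ge1$. To \emph{land with probability $\beta$} at a time congruent to $r$ means to move to $\tuple{r,j}$ with probability $\beta$, where $j$ is the disjunct just played, and to $\tuple{r,0}$ otherwise. The transitions are as follows.
\begin{itemize}
\item An agent that is free at a multiple of $R$ and plays label $i$ receives the \emph{delay} $e$ with probability $\epsilon$, for each $1\le e\le2R$. It passes through $e-1$ \emph{waiting} states, which store $i$, $e$ and the elapsed time. In its $e$-th step it lands, with probability $\frac12+\ell'_{e,j}(i)$ if $e\le R$, and with probability $\frac12+\ell_{e-R,j}(i)$ if $e>R$.
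\item Every other free agent lands in the next step, with probability $\beta_r$ if the arrival time is congruent to $r$.
\end{itemize}
Initially, mass $u$ is in $\tuple{0,1}$. For each $R<e\le2R$ and $i\in I$, mass $\kappa x_0(i)$ is waiting with label $i$, delay $e$ and elapsed time $R$. The total is $u+R\kappa=1$. By induction, at every multiple of $R$ the waiting mass is $R\kappa$ and the free mass is $u$, whatever the strategy.

Let $x_n$ be the distribution of the labels played by the free agents at time $(n-1)R$. At time $(n-1)R+r$, the population has four parts:
\begin{itemize}
\item mass $\kappa$ lands after delay $r$, with labels distributed as $x_n$;
\item mass $\kappa$ lands after delay $R+r$, with labels distributed as $x_{n-1}$;
\item mass $(3R-2r)\kappa$ is waiting;
\item the remaining mass $b_r$ lands with probability $\beta_r$.
\end{itemize}
So for $j\ge1$ the mass in $\tuple{r,j}$ is at most
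\[
b_r\beta_r+\kappa(1+\ell_{r,j}\cdot x_{n-1}+\ell'_{r,j}\cdot x_n)=p+\kappa(\ell_{r,j}\cdot x_{n-1}+\ell'_{r,j}\cdot x_n),
\]
with equality if all agents have just played disjunct $j$. A strategy can draw labels from any $x_n$ and play a best disjunct at each step. If $J=1$, only one target state is occupied at a time. \qed
\end{proof}

\subsection{Strong synchronization with function $\fmax$}

Disjunctions let a constraint system simulate piecewise affine maps. A Turing machine is \emph{immortal} if it has an infinite computation from some configuration, where the tape may hold any bi-infinite word. Hooper~\cite{Hoo66} effectively constructs, from a two-counter machine, a Turing machine that is immortal if and only if the counter machine does not halt. We use the usual encoding of tapes by real numbers, as in~\cite{BBKPT01}.

\begin{lemma}\label{lem:immortal}
It is $\Pi^0_1$-hard to decide whether a constraint system has a run.
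\end{lemma}

\begin{proof}
Take a Turing machine with letters $0,\dots,m-1$, and identify its control states with distinct rationals in $[0,1]$. The maps $\push_c(x)=(x+2c)/(2m)$ send $[0,1]$ onto pairwise disjoint intervals. Decode $x\in[0,1]$ into an infinite word as follows. If $x=\push_c(x')$ with $x'\in[0,1]$, the word is $c$ followed by the word of $x'$. If there is no such $c$, it is $0^\omega$. The word $c_0c_1\dots$ is decoded from its \emph{code} $\sum_i2c_i(2m)^{-i-1}$.

Use three variables $\sigma,\lambda,\rho\in[0,1]$ for the control state, the tape to the left of the head, and the rest of the tape. An instruction that reads $c$ and writes $c'$ fixes $\sigma$ and $\sigma'$. If it moves right, it requires
\[
\rho=\push_c(\rho'),\qquad\lambda'=\push_{c'}(\lambda).
\]
If it moves left, it requires, for some letter $e$ and some $x\in[0,1]$,
\[
\rho=\push_c(x),\qquad\lambda=\push_e(\lambda'),\qquad\rho'=\push_e(\push_{c'}(x)).
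\]
The resulting relation is a finite union of rational polytopes, so it can be written as a conjunction of clauses. Every run decodes to an infinite computation, and the codes of an infinite computation form a run. \qed
\end{proof}

\begin{theorem}\label{thm:max}
For every rational $0<p<1$:
\begin{enumerate}
\item (Strongly). With function $\fmax_T$, almost-sure and limit-sure strong synchronization are $\Pi^0_1$-complete, and sure strong synchronization is undecidable.
\item (Always). With either function, always synchronization is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:robust} and Lemma~\ref{lem:approx}. For hardness, apply Lemma~\ref{lem:gadget} to a system from Lemma~\ref{lem:immortal}, with any $x_0$. If the system has a run, use it as $x_1x_2\dots$. The threshold is then met after time $R$, so the MDP is sure winning.

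Conversely, suppose that the MDP is limit-sure winning. By Theorem~\ref{thm:robust} and~\eqref{eq:gadget}, there is a sequence with $\liminf_n\Delta_r(x_{n-1},x_n)\ge0$ for all $r$. Its shifts have a limit point in the product topology, and this limit point is a run. So in each mode, winning is equivalent to the existence of a run.

By Lemma~\ref{lem:gadget}, the MDP is always $p$-synchronizing if and only if the system has a run that starts in $x_0$. Apply this to the system~\eqref{eq:loop} with variables in $[0,1]$, which has $J=1$. As $V_n\in[0,1]^Q$, Remark~\ref{rem:loop} gives the second item. \qed
\end{proof}

\subsection{Strong synchronization with function $\fsum$}

Since $\fsum_T$ is linear, outcomes can be averaged over time, and periodic behavior is optimal in the limit.

\begin{lemma}\label{lem:lp}
The value $\val^{\rm s}(\fsum_T)$ is the maximum of $\min_jg_j(T)$ over the blocks $g$ of distributions with $g_L=g_0$ and $\cl(g_0)\in W$. It is rational and computable in exponential time.
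\end{lemma}

\begin{proof}
Given such a block, apply Lemma~\ref{lem:track} with $g^n=g$ and $w=\cl(g_0)$. Then $D_n\to0$, so the value is at least $\min_jg_j(T)$.

Conversely, given $\alpha$, take the average of the first $N$ pieces of its outcome, and let $g$ be a limit point as $N\to\infty$. By Lemma~\ref{lem:tail} and convexity, $g$ is a block and $\cl(g_0)=w^\alpha$. The first and last entries of the average differ by at most $2/N$, so $g_L=g_0$. Finally, $g_j(T)\ge\liminf_n\M^\alpha_n(T)$ for all $j$.

With~\eqref{eq:flow} and the flows of $g$ as variables and constraints, this is a linear program of size polynomial in $L$ and in the input. \qed
\end{proof}

In the two lower bounds we give each state $q$ a rational \emph{weight} $\tau(q)\in[0,1]$, and replace $\M^\alpha_n(T)$ by the expected weight at time $n$. This reduces to a target set: split $q$ into a target copy and a non-target copy, entered with probabilities $\tau(q)$ and $1-\tau(q)$. The achievable sequences of distributions over the original states do not change.

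\begin{lemma}\label{lem:exp}
Deciding $\val^{\rm s}(\fsum_T)\ge p$ is EXPTIME-hard.
\end{lemma}

\begin{proof}
EXPTIME is closed under complement. So it suffices to reduce from non-acceptance of a queue machine that accepts within $2^h$ steps or not at all, with $h\ge2$ given in unary. Take the matrices $P_a$ of Lemma~\ref{lem:core} with $\theta=1$. Let $\nu_1,\dots,\nu_h$ be the first $h$ odd primes, let $N=\prod_i\nu_i\ge2^h+3$, and let $c_i(n)=\chi[\nu_i\text{ divides }n]$.

Consider the following constraints on $X_n\in[0,1]^7$ and $\rho_n\in[0,1]$, for $n\ge1$:
\begin{align*}
\rho_n&\le c_i(n)\quad\text{for all }i,& X_n&\ge P_aX_{n-1}-\rho_n\one\quad\text{for all }a,\\
X_n(q_1)&\le p,& X_n&\ge V_0-\textstyle\sum_i(1-c_i(n))\one.
\end{align*}
If the machine does not accept, then $X_n=V_{n\bmod N}$ and $\rho_n=\chi[N\text{ divides }n]$ form a solution. Conversely, every solution has $X_N\ge V_0$, and $\rho_n=0$ for $N<n<2N$. Hence $V_{N-1}(q_1)\le X_{2N-1}(q_1)\le p$, and by Lemma~\ref{lem:core}(iii) the machine does not accept.

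Write the constraints as
\[
\Delta_r(x_{n-1},x_n)+\sum_i\lambda_{r,i}\,c_i(n)\ge0\qquad(1\le r\le R),
\]
with $J=1$, and scale them so that all coefficients have absolute value at most $\min(p,1-p)/h$. With probability $\frac12$, start in the MDP of Lemma~\ref{lem:gadget} for the functions $\Delta_r$, whose target states have weight $1$ and whose other states have weight $0$. For each $i$, with probability $\frac1{2h}$, start in a deterministic cycle of length $\nu_iR$. The state of this cycle visited at time $(n-1)R+r$ has weight $p+h\kappa\lambda_{r,i}c_i(n)\in[0,1]$. The construction takes polynomial time.

The expected weight at time $(n-1)R+r$ is at most
\[
p+\frac\kappa2\Bigl(\Delta_r(x_{n-1},x_n)+\sum_i\lambda_{r,i}\,c_i(n)\Bigr),
\]
and equality is achievable for every sequence $x_1,x_2,\dots$. So a solution gives value at least $p$. If the value is at least $p$, take an optimal strategy and its sequence $(x_n)$. A limit point of the shifts of this sequence by multiples of $N$ is a solution. \qed
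\end{proof}

In the sure mode, exponentially small deviations from $p$ matter. We use them to impose a constraint only at a sparse set of times. The sequence below is of the kind used by Ouaknine and Worrell~\cite{OW14}, and recurrences are embedded in Markov chains in~\cite{AAOW15}.

\begin{lemma}\label{lem:sure}
Sure strong synchronization with function $\fsum_T$ is undecidable.
\end{lemma}

\begin{proof}
Let $\cos\varphi=\frac35$, so that $\varphi/\pi$ is irrational, and let $u_n=n^2(1-\cos n\varphi)-20$. By Dirichlet's theorem, $n\varphi$ is within $2\pi/n$ of a multiple of $2\pi$ for infinitely many $n$. For these $n$ we have $u_n\le2\pi^2-20<0$.

Call $n$ \emph{critical} if $u_n<n$. Along the critical times, $e^{\mathrm{i}n\varphi}\to1$. If some gap $g$ between consecutive critical times occurred infinitely often, we would get $e^{\mathrm{i}g\varphi}=1$. So the gaps tend to infinity.

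We combine two components. The first is a Markov chain. The sequence $(u_n)$ is a rational linear recurrence, so $u_n=\xi U^n\zeta$ for a rational matrix $U$ and rational vectors $\xi,\zeta$ with $\norm{\xi}=1$. Choose rationals $0<\beta<1$ and $c>0$ such that $\beta\sum_j|U_{ij}|\le1$ and $p\pm c\zeta_i\in[0,1]$ for all $i$. The chain has states $(i,\sigma)$ of weight $p+\sigma c\zeta_i$, for $\sigma=\pm1$, and an absorbing state of weight $p$. It starts in $(i,\operatorname{sign}\xi_i)$ with probability $|\xi_i|$. From $(i,\sigma)$ it moves to $(j,\sigma\operatorname{sign}U_{ij})$ with probability $\beta|U_{ij}|$, and it is absorbed with the remaining probability. Its expected weight at time $n$ is $p+c\beta^nu_n$.

The second component is the MDP of Lemma~\ref{lem:core} with $\theta=1$, started in $q_1$, together with an independent counter. The counter starts at $0$ and increases with probability $1-\beta$ in each step until it reaches $2$. The weight of state $q$ is $\chi[q=t]$ when the counter is $1$, and $p$ otherwise. Let $\mu_n$ be the probability of $t$ at time $n\ge1$, given that the counter is then $1$. The expected weight is $p+n(1-\beta)\beta^{n-1}(\mu_n-p)$. Conditioning on the whole history of the counter turns a strategy into a strategy of the original MDP, so $\mu_n\le V_n(q_1)$.

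Start in the two components with probabilities in the ratio $(1-\beta)/\beta$ to $c$. For a constant $c'>0$, the expected weight at time $n\ge1$ is then
\[
p+c'\beta^n\bigl(n(\mu_n-p)+u_n\bigr).
\]
If the machine does not accept, then $\mu_n<p$ for all $n$, so the weight is below $p$ infinitely often under every strategy. If it accepts, ignore the counter and apply Lemma~\ref{lem:gaps} to the critical times. Along them $\mu_n\to v>p$ and $u_n\ge-20$, so the weight is eventually at least $p$. At all other times, $n(\mu_n-p)+u_n\ge-n+n=0$. Hence the MDP is sure winning if and only if the machine accepts. \qed
\end{proof}

Theorem~\ref{thm:robust} and Lemmas~\ref{lem:lp}--\ref{lem:sure} give the last column of Table~\ref{tab:results}.

\begin{theorem}\label{thm:sum}
For strong synchronization with function $\fsum_T$ and every rational $0<p<1$:
\begin{enumerate}
\item (Complexity). The almost-sure and limit-sure membership problems are EXPTIME-complete. The sure membership problem is undecidable.
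\item (Value). The value is rational, attained, and computable in exponential time.
\end{enumerate}
\end{theorem}

\end{document}
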